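\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\title{Band edge eigenvalues from rational tori: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\widetilde{h}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\vspace{.3cm}\noindent{\em Proof:}}{\hfill$\Box$\medskip}

\begin{document}
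\maketitle

\begin{abstract}
We give a short proof of the theorem of Hitrik and Sj\"ostrand on the eigenvalues that a rational invariant torus produces at the edge of the spectral band, for non-selfadjoint perturbations of two-dimensional analytic semiclassical operators with a completely integrable flow. It consists of one conjugation, a multiplier estimate for Fourier series, and a WKB construction. It applies whenever the size $\eps$ of the perturbation satisfies $h^2\ll\eps\ll h^{2/3}$, a range which those authors left open.
\end{abstract}

\vskip 2.5mm
\noindent{\bf Keywords and Phrases:} Non-selfadjoint operator, semiclassical limit, rational torus, band edge, averaging, positive commutator, quasimode.

\vskip 2mm
\noindent{\bf Mathematics Subject Classification 2020}: 35P20, 37J35, 58J40, 81Q12, 81Q20

\tableofcontents

\section{Introduction}

Consider an analytic semiclassical operator $P_\eps$ in dimension two, selfadjoint for $\eps=0$, with leading symbol $p+i\eps q+\OO(\eps^2)$. Near a regular energy level its eigenvalues lie in a band of width $\OO(\eps)$, whose edges are controlled by the long time averages of $q$ along the Hamilton flow of $p$~\cite{Le},~\cite{Sj00}. Individual eigenvalues were computed in~\cite{HiSj1} when that flow is periodic. For completely integrable flows, the eigenvalues attached to Diophantine tori were found in~\cite{HiSjVu}, and the number of those attached to rational tori was estimated in~\cite{HiSj08}.

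\medskip
\noindent
In~\cite{HS}, Hitrik and Sj\"ostrand showed that if the smallest average of $q$ is attained, in a nondegenerate way, on a closed orbit in a rational torus, then all the eigenvalues near the lower edge have complete asymptotic expansions. Their proof, the only one that we know of, works in spaces attached to complex deformations of phase space. It uses Fourier integral operators with complex phase, a quantum normal form to arbitrary order, subelliptic resolvent estimates based on~\cite{HeSjSt},~\cite{HiPrSt}, degenerate symbol classes, and a global Grushin problem. It requires $\eps$ to lie between $h^{9/8}$ and $h^{18/19}$, and Section 3 of~\cite{HS} asks whether the result holds for
\begin{equation}\label{intro1}
h^2\ll\eps\ll h^{2/3}.
\end{equation}

\medskip
\noindent
The proof given here needs none of the tools just listed. From microlocal analysis it takes only the standard pseudodifferential calculus with the sharp G\aa rding inequality~\cite{Zw}, and the quantization of the real action-angle coordinates. The main observation is that, after one averaging, the distance to the closed orbit is small enough for a single commutator with $e^{inx_1}$ to replace the whole pseudospectral analysis. No normal form is needed, since the lower order terms can be read off from a quasimode.

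\medskip
\noindent
Roughly stated, the result is that throughout the range (\ref{intro1}) the extremal eigenvalues are simple and of the form
$$
a(\xi_2)+i\eps b(\xi_2)+\eps^2c(\xi_2,\sqrt\eps)+\sqrt\eps\,h\bigl(\lambda_k^0+\lambda_k^1\hh+\ldots\bigr),\qquad \hh=\frac h{\sqrt\eps},
$$
where $k\in\N$ and $\xi_2$ is a quantized action. The term $\eps^2c$ is not displayed in~\cite{HS}. It has to be present, either explicitly or as a part of $\lambda_k^0$; see the first remark after Theorem \ref{main}.

\medskip
\noindent
Several of the ideas are borrowed. The weight of Section \ref{weight} is a truncated version of the one in Section 4 of~\cite{HS}, and conjugation by the exponential of a weight is the method of~\cite{Sj00},~\cite{HiSj1}. Estimates of iterated commutators in analytic norms are familiar from~\cite{BGP},~\cite{ArRi}, and Gevrey operators are written as superpositions of phase space translations in~\cite{HLSZ}. The multiplier argument of Section \ref{loc} is related to the resolvent estimates for shear flows in~\cite{Wei}, with position and frequency exchanged, and resolvent bounds are obtained by compactness in, for instance,~\cite{AnLe},~\cite{ArRi}. The WKB construction is modeled on those at a potential well~\cite{HeSj} and along a closed orbit~\cite{Ra}.

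\section{Statement of the main result}

\subsection{General assumptions}

The setting is that of~\cite{HS}. The manifold $M$ is either $\R^2$ or a compact analytic Riemannian surface.

If $M=\R^2$, we fix an order function $m\ge1$, so that $m(X)\le C\langle X-Y\rangle^{N_0}m(Y)$ and $m\in S(m)$. Then $P_\eps$ is the $h$-Weyl quantization of a symbol which is holomorphic and $\OO(m(\Re X))$ in a tube around $\R^4$. If $M$ is compact, $P_\eps$ is a semiclassical differential operator of order $m_0$, whose coefficients in analytic charts are locally bounded holomorphic functions. In that case $m=\langle\xi\rangle^{m_0}$, and $S(m)$, $S(1)$ stand for the usual classes $S^{m_0}$, $S^0$. In both cases the symbol, or the coefficients, depend smoothly on $\eps$ near $0$ and have asymptotic expansions in powers of $h$, within these spaces of holomorphic functions. The domain of $P_\eps$ in $L^2(M)$ is the semiclassical Sobolev space $H(m)$.

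The leading symbol $p_\eps=p+i\eps q+\OO(\eps^2m)$ satisfies $|p_\eps|\ge m/C$ outside a compact set. Hence, for small $h$ and $\eps$, the spectrum in a fixed neighborhood of $0$ consists of isolated eigenvalues of finite algebraic multiplicity. We assume that $P_0$ is formally selfadjoint and has vanishing subprincipal symbol, that $dp\ne0$ on the compact set $p^{-1}(0)$, and that $q$ is real near this set.

\subsection{The invariant tori}

We suppose that $H_p$ has an analytic first integral near $p^{-1}(0)$, independent of $p$ on a dense open set. The connected components $\Lambda$ of its level sets in $p^{-1}(0)$ are called leaves. They are compact and invariant under $\Phi_t=\exp(tH_p)$. The lower endpoint of the interval $Q_\infty(\Lambda)$ of limiting averages of $q$ is
$$
\inf Q_\infty(\Lambda)=\lim_{T\to\infty}\ \inf_\Lambda\ \frac1T\int_0^Tq\circ\Phi_t\,dt .
$$
Let $\Lambda_0$ be a regular leaf with a rational rotation number, such that
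\begin{equation}\label{edge}
\inf Q_\infty(\Lambda_0)<\inf Q_\infty(\Lambda)\quad\hbox{for every leaf }\Lambda\ne\Lambda_0.
\end{equation}
The other assumptions of~\cite{HS} on the set of leaves will not be used.

Near $\Lambda_0$ we use analytic action-angle coordinates $(x,\xi)\in\T^2\times\R^2$, $\T=\R/2\pi\Z$, in which $\Lambda_0=\{\xi=0\}$, $p=p(\xi)$, and
\begin{equation}\label{iso}
p(0)=\partial_{\xi_1}p(0)=0,\qquad\partial_{\xi_2}p(0)>0,\qquad\partial_{\xi_1}^2p(0)>0.
\end{equation}
The last inequality is the isoenergetic condition, with the same choice of sign as in~\cite{HS}. Near $0$, the function $\partial_{\xi_1}p$ vanishes exactly on an analytic curve $\xi_1=f(\xi_2)$, $f(0)=0$. We write $\langle\cdot\rangle_2$ for the mean value in $x_2$ and put
$$
V(x_1,t)=\langle q\rangle_2(x_1,f(t),t).
$$
The final assumption is that
\begin{equation}\label{min}
V(\cdot,0)\hbox{ has a unique minimum point on }\T,\hbox{ and it is nondegenerate.}
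\end{equation}
For small $t$, the function $V(\cdot,t)$ then has a unique minimum point $x_1(t)$, and we set
$$
a(t)=p(f(t),t),\qquad b(t)=V(x_1(t),t),\qquad g(t)=\tfrac12\partial_{\xi_1}^2p(f(t),t).
$$
Notice that $a(0)=0$, $a'(0)>0$ and $b(0)=\inf Q_\infty(\Lambda_0)$. Finally, let $S_\nu$ and $k_\nu$ be the action and the Maslov index of the $x_\nu$-cycle in $\Lambda_0$, and let
$$
\theta_\nu=\frac{S_\nu}{2\pi h}+\frac{k_\nu}4,\qquad t_j=h(j-\theta_2),\quad j\in\Z.
$$

\subsection{The main result}

\begin{theo}\label{main}
Make the assumptions above. There are smooth $h$-independent functions $c(t,s)$ and $\lambda_k^\nu(t,s)$, $k,\nu\in\N$, defined near $0\in\R^2$, with
\begin{equation}\label{lead}
\lambda_k^0(t,0)=e^{i\pi/4}\bigl(\partial_{\xi_1}^2p(f(t),t)\bigr)^{\frac12}\bigl(\partial_{x_1}^2V(x_1(t),t)\bigr)^{\frac12}\Bigl(k+\frac12\Bigr),
\end{equation}
which have the following property. For every $C_0>0$ and every sufficiently large $K$, there is $C_1>0$ such that if
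\begin{equation}\label{range}
C_1h^2\le\eps\le h^{2/3}/C_1,\qquad\hh=h/\sqrt\eps,
\end{equation}
then $P_\eps$ has distinct, algebraically simple eigenvalues $\lambda_{j,k}$, for $|t_j|\le K\hh$ and $0\le k\le K$, satisfying for every $N$
\begin{equation}\label{exp}
\lambda_{j,k}=a(t_j)+i\eps b(t_j)+\eps^2c(t_j,\sqrt\eps)+\sqrt\eps\,h\Bigl(\sum_{\nu<N}\lambda_k^\nu(t_j,\sqrt\eps)\hh^\nu+\OO(\hh^N)\Bigr).
\end{equation}
Every eigenvalue of $P_\eps$ in the region
\begin{equation}\label{region}
|\Re z|<\frac{\hh}{C_0},\qquad\frac{\Im z}\eps\le\inf Q_\infty(\Lambda_0)+C_0\hh
\end{equation}
is one of the $\lambda_{j,k}$.
\end{theo}

\noindent
{\it Remark}. Theorem 2.1 of~\cite{HS} (we refer to the arXiv version) assumes that $h^{1/(1-\delta)}\ll\eps\ll h^{6/(5+12\delta)}$ for some $\delta\in(1/18,1/9)$, which implies (\ref{range}) for small $h$. Its formula is (\ref{exp}) without the term $\eps^2c$. One obtains that formula by replacing $\lambda_k^0(t,s)$ with $\lambda_k^0(t,s)+s^3c(t,s)/h$. This function is smooth in $(t,s)$ and satisfies (\ref{lead}), and the added term is $o(1)$ for $s=\sqrt\eps\ll h^{1/3}$.

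Such a dependence on $h$ cannot be avoided. With $h$-independent coefficients and no term $\eps^2c$, the data $p$ and $q$ would determine $\lambda_{j,k}$ modulo $\OO(\eps h+h^2)$. But $P_\eps+\eps^2$ satisfies the same hypotheses as $P_\eps$, with the same $p$ and $q$, and $\eps^2\gg\eps h+h^2$ when $\eps=h^\alpha$, $18/19<\alpha<1$.

\medskip
\noindent
{\it Remark}. The upper edge of the band is treated by applying the theorem to $P_\eps^*$. The case $\partial_{\xi_1}^2p(0)<0$ is treated by applying it to $-P_\eps^*$, with $(x_2,\xi_2)$ replaced by $(-x_2,-\xi_2)$.

\medskip
\noindent
The paper is organized as follows. After an outline in Section \ref{outline}, we conjugate $P_\eps$ in Section \ref{weight} and pass to the torus in Section \ref{torus}. Section \ref{loc} classifies approximate eigenfunctions, Section \ref{wkb} constructs them, and Section \ref{end} concludes. The Appendix proves the commutator bound which justifies the conjugation.

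\section{Outline of the proof}\label{outline}

By translating $x_1$ and subtracting $i\eps b(0)$ from $P_\eps$, we arrange that $x_1(0)=0$ and $b(0)=0$. The minimizing closed orbit is then
$$
\gamma=\{x_1=0,\ \xi=0\}.
$$
Let $\sigma=(\eps\hh)^{1/2}$, so that $\sigma^2=\sqrt\eps\,h$ is the expected distance between neighboring eigenvalues. The notation $o(\cdot)$ refers to the limit $C_1\to\infty$ in (\ref{range}), that is, to $\hh\to0$, $\eps/\hh\to0$. We shall constantly use that
\begin{equation}\label{scales}
h=\sigma\hh^{1/2},\qquad\sigma^2=o(h),\qquad h+\sigma+\eps=o(\hh),\qquad h^2+\eps h+\eps^2=o(\sigma^2).
\end{equation}

A conjugation replaces $q$ by a function comparable to $\dist(\cdot,\gamma)^2$ on $p^{-1}(0)$. By (\ref{scales}), only the terms $p+i\eps q$ matter at the scale $\sigma^2$. G\aa rding's inequality places an approximate eigenfunction within $\OO(\hh^{1/2})$ of $\gamma$, and so multiplication by $e^{inx_1}$ hardly changes it when $n\ll\hh^{-1/2}$. The commutator of $e^{inx_1}$ with $p(hD)$ has size $nh|\xi_1-f(\xi_2)|$, and this forces $\xi_1-f(\xi_2)=\OO(\sigma)$. In that strip $p(\xi)=a(\xi_2)+\OO(\sigma^2)$, and since $\sigma^2=o(h)$, only one Fourier mode in $x_2$ can be present. After a rescaling, this mode converges to an eigenfunction of a complex harmonic oscillator.

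This classification locates the spectrum, bounds the resolvent, and shows that the eigenvalues are simple. A quasimode then gives their existence and their expansions.

\section{The weight and the conjugated operator}\label{weight}

We call a function Gevrey if it satisfies $|\partial^\alpha u|\le C^{1+|\alpha|}|\alpha|!^2$ locally. This class contains partitions of unity and is stable under products and under composition with analytic maps. All cutoffs in this section and in the Appendix are Gevrey.

\begin{prop}\label{propG}
There is a real, compactly supported Gevrey function $G$ on $T^*M$ such that $\tq=q-H_pG$ satisfies
\begin{align}
&\tq\asymp\dist(\cdot,\gamma)^2\quad\hbox{on }p^{-1}(0),\label{pos}\\
&\tq(x,f(t),t)=V(x_1,t)\quad\hbox{for small }t.\label{res}
\end{align}
\end{prop}

\begin{proof}
Near $\Lambda_0$ we have $H_p=\omega(\partial_{x_2}+\tau\partial_{x_1})$, where $\omega=\partial_{\xi_2}p$ and $\tau=\partial_{\xi_1}p/\omega$. Let $g_0$, $g_1$ be the analytic functions with mean zero in $x_2$ which solve $\partial_{x_2}g_0=q-\langle q\rangle_2$ and $\partial_{x_2}g_1=-\partial_{x_1}g_0$. For real constants $\alpha$, $\beta$, put
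$$
G_0=\omega^{-1}\bigl(g_0+\tau g_1+(\alpha-\beta\tau)\sin x_1\bigr).
$$
Then
$$
q-H_pG_0=\langle q\rangle_2-\tau^2\partial_{x_1}g_1-\alpha\tau\cos x_1+\beta\tau^2\cos x_1,
$$
which equals $V$ when $\tau=0$. By (\ref{iso}), $\tau$ is a coordinate on the curve $p(\xi)=0$, and on that curve $\langle q\rangle_2=V(x_1,0)+\tau V_1(x_1)+\OO(\tau^2)$. Choose $\alpha=V_1(0)$. For $p(\xi)=0$ and $|x_1|\le\pi$ we get $q-H_pG_0=\OO(x_1^2+\tau^2)$ and, using (\ref{min}),
$$
q-H_pG_0\ge x_1^2/C-C|\tau x_1|-C\tau^2+\beta\tau^2(1-x_1^2/2),
$$
with $C$ independent of $\beta>0$. If $\beta$ is large and then $\tau$ is small, this is bounded below by a positive multiple of $x_1^2+\tau^2$. Thus $G_0$ has the required properties near $\Lambda_0$.

Let $0\le\vartheta(\xi)\le1$ be supported in that neighborhood and equal to $1$ for $|\xi|<r$. The set $\Sigma=p^{-1}(0)\setminus\{|\xi|<r\}$ is compact and flow invariant. By (\ref{edge}), each $X\in\Sigma$ has a time $T_X\ge1$ with $\int_0^{T_X}q(\Phi_tX)\,dt>0$. By continuity and compactness, we may take $T_X\le T_1$ and the integral $\ge1/T_1$, for one constant $T_1$. Cutting a long trajectory into such pieces, we find that
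$$
q_T:=\frac1T\int_0^Tq\circ\Phi_t\,dt>0\quad\hbox{on }\Sigma
$$
for some large $T$. The function $G_T=-\int_0^T(1-t/T)\,q\circ\Phi_t\,dt$ is analytic near $p^{-1}(0)$, and $q-H_pG_T=q_T$. Let $G$ be $\vartheta G_0+(1-\vartheta)G_T$, cut off to a neighborhood of $p^{-1}(0)$. Since $H_p\vartheta=0$, we have $\tq=\vartheta(q-H_pG_0)+(1-\vartheta)q_T$ near $p^{-1}(0)$, and the proposition follows.
\end{proof}

\noindent
We next quantize $G$ by an operator whose kernel is supported close to the diagonal. Use a partition of unity on $M$ to write $G$ as a finite sum $\sum G_\nu$, with each $G_\nu$ supported over an analytic chart. For $M=\R^2$ there is just one term. Let $\phi\in C_0^\infty(\R^2)$ be equal to $1$ near $0$, let $\rho=h^{-\eta}$ with a small $\eta>0$ to be chosen, and define in the $\nu$th chart
\begin{equation}\label{quant}
\G_\nu u(x)=\int k_\nu(x,w)u(x+hw)\,dw,\qquad k_\nu(x,w)=\frac{\phi(w/\rho)}{(2\pi)^2}\int e^{-iw\cdot\xi}G_\nu(x,\xi)\,d\xi.
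\end{equation}
The left symbol of $\G_\nu$ is $G_\nu+\OO(h^\infty)$ in the Schwartz space. Hence $\G=\sum\G_\nu$ is a classical pseudodifferential operator with principal symbol $G$, and $\G=\OO(1):L^2\to H(m)$. In particular $e^{t\G}$ is invertible, with norm at most $e^{C|t|}$, on both $L^2$ and $H(m)$. The operator
$$
\tP=e^{-\eps\G/h}P_\eps e^{\eps\G/h}
$$
therefore has the same spectrum as $P_\eps$, with the same algebraic multiplicities.

\begin{prop}\label{propconj}
Let $\eta$ be small enough. There are classical $\eps$-independent pseudodifferential operators $A_n$, with symbols in $S(m)$, such that for $h^2\le\eps\le h^{2/3}$ and every $N$,
\begin{equation}\label{conj}
\tP=\sum_{n<N}\eps^nA_n+\OO(\eps^N):H(m)\to L^2.
\end{equation}
Here $A_0=P_0$ and $A_1=iQ$, where $Q$ has the principal symbol $\tq$.
\end{prop}

\begin{proof}
Let $n_0=\lceil h^{-1/3}\rceil\ge\eps/h$. Proposition \ref{propA} gives
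$$
\|\ad_\G^nP_\eps\|_{H(m)\to L^2}\le(Ch\rho^{K_0}n^2)^n,\qquad1\le n\le n_0.
$$
Take $\eta=1/(13K_0)$. For small $h$, we then have
$$
\frac{(\eps/h)^n}{n!}\|\ad_\G^nP_\eps\|\le(C\eps\rho^{K_0}n)^n\le(Ch^{\frac13-\frac1{13}})^n\le h^{n/4}.
$$
Apply Taylor's formula of order $n_0$ to $t\mapsto e^{-t\G}P_\eps e^{t\G}$ on $[0,\eps/h]$. The integral remainder has norm at most $e^{Cn_0}h^{n_0/4}=\OO(h^\infty)$, and the terms with $n\ge8N$ contribute $\OO(h^{2N})=\OO(\eps^N)$. Thus
$$
\tP=\sum_{n<8N}\frac{(-\eps)^n}{n!}\,h^{-n}\ad_\G^nP_\eps+\OO(\eps^N).
$$
By the usual calculus, each $h^{-n}\ad_\G^nP_\eps$ is a classical operator depending smoothly on $\eps$, and $h^{-1}\ad_\G P_0$ has the principal symbol $iH_pG$. It remains to expand in powers of $\eps$.
\end{proof}

\noindent
Analyticity plays no further role. Since $\tP=P_0+\OO(\eps)$ and $p+i$ is elliptic, we have
\begin{equation}\label{ell}
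\|u\|_{H(m)}\le C(\|\tP u\|+\|u\|).
\end{equation}

\section{Reduction to the torus and the harmonic model}\label{torus}

Let $L^2_\theta$ be the space of Floquet periodic functions on $\T^2$ spanned by the $e^{ix\cdot\xi/h}$, $\xi\in h(\Z^2-\theta)$. On it we use the left quantization $A(x,hD)e^{ix\cdot\xi/h}=A(x,\xi)e^{ix\cdot\xi/h}$. Let $B$ be a small disc around $\xi=0$.

The action-angle map is quantized by a microlocally unitary Fourier integral operator with a real phase, for which Egorov's theorem holds modulo $\OO(h^2)$. This is Theorem 2.4 of~\cite{HiSj1}, and we use it in the following form. There is an operator $U:L^2(M)\to L^2_\theta$, with $U^*=\OO(1):L^2_\theta\to H(m)$, such that for every $\chi\in C_0^\infty(B)$ the following statements hold modulo $\OO(h^\infty)$.
\begin{itemize}
\item[(U1)] $UU^*\chi(hD)=\chi(hD)$.
\item[(U2)] If $A$ is a classical operator on $M$, then $\widehat A=UAU^*$ is a classical operator with a compactly supported symbol, whose expansion does not depend on $\theta$. We have $\chi(hD)UA=\chi(hD)\widehat AU$ and $AU^*\chi(hD)=U^*\widehat A\chi(hD)$. On $\T^2\times B$, the principal and subprincipal symbols of $\widehat A$ are those of $A$.
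\item[(U3)] If $A$ is a pseudodifferential operator on the torus, with symbol compactly supported in $\T^2\times B$, then $U^*AU$ is pseudodifferential with the same principal symbol.
\end{itemize}

Fix a real $\chi\in C_0^\infty(B)$ equal to $1$ near $0$, and put $W=\chi(hD)U$. We extend $p(\xi)$ and $\tq(x,\xi)$ from $\T^2\times B$ to real compactly supported smooth functions. The subprincipal symbol of $P_0$ vanishes, so (\ref{conj}) and (U2) give the following identity with an error $\OO(h^2+\eps h+\eps^2)$:
\begin{equation}\label{model}
W\tP=\bigl(p(hD)+i\eps\tq(x,hD)\bigr)W+o(\sigma^2):H(m)\to L^2_\theta.
\end{equation}

The limiting operator will be $H=g(0)D_y^2+\frac i2\partial_{x_1}^2V(0,0)y^2$ on $\R$. Let $e_k(y)$ be a multiple of the $k$th Hermite function evaluated at $\kappa y$, where $\kappa^4=i\partial_{x_1}^2V(0,0)/(2g(0))$ and $\arg\kappa=\pi/8$. Then $He_k=\mu_ke_k$, where $\mu_k=(2k+1)\mu_0$ is the right hand side of (\ref{lead}) at $t=0$. A rotation of the contour shows that we can normalize so that $\int e_ke_l\,dy=\delta_{kl}$. If $v\in L^2(\R)$ and $\int ve_k\,dy=0$ for all $k$, then $v=0$, because the Fourier transform of $ve^{-\kappa^2y^2/2}$ is entire and flat at the origin.

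Let $\chi_0\in C_0^\infty((-1,1);[0,1])$ be equal to $1$ near $0$. For $t_j=\OO(\hh)$, put $\xi^j=(f(t_j),t_j)$ and define $J_j:L^2(\R)\to L^2_\theta$ by
$$
J_j\varphi(x)=(2\pi)^{-1/2}\hh^{-1/4}\chi_0(x_1)e^{ix\cdot\xi^j/h}\varphi(x_1/\hh^{1/2}),\qquad|x_1|\le\pi.
$$
Then $\|J_j\|\le1$ and $J_jJ_j^*=\chi_0^2\pi_j$, where $\pi_j$ is the orthogonal projection onto the Fourier mode $\xi_2=t_j$. We also introduce the approximate eigenvalues and left eigenvectors
$$
z_{j,k}=a(t_j)+i\eps b(t_j)+\sigma^2\mu_k,\qquad\ell_{j,k}(u)=\int(J_j^*Wu)\,e_k\,dy.
$$

\begin{prop}\label{propleft}
For $k$ fixed and $t_j=\OO(\hh)$, we have
\begin{equation}\label{left}
\ell_{j,k}\bigl((\tP-z_{j,k})u\bigr)=o(\sigma^2)\|u\|_{H(m)}.
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi=\overline{e_k}$. We have $hD_{x_2}J_j\varphi=t_jJ_j\varphi$ and, for every $n$,
$$
(hD_{x_1}-f(t_j))^nJ_j\varphi=\sigma^nJ_jD_y^n\varphi+o(\sigma^n).
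$$
Taylor expanding the symbols at $\xi^j$ and using (\ref{res}), we get
\begin{align*}
p(hD)J_j\varphi&=a(t_j)J_j\varphi+\sigma^2g(0)J_jD_y^2\varphi+o(\sigma^2),\\
\tq(x,hD)^*J_j\varphi&=V(x_1,t_j)J_j\varphi+\OO(\sigma+h)\\
&=b(t_j)J_j\varphi+\tfrac12\hh\,\partial_{x_1}^2V(0,0)J_j(y^2\varphi)+o(\hh).
\end{align*}
The last step uses (\ref{scales}) and $x_1(t_j)=o(\hh^{1/2})$. Since $H^*\varphi=\overline{\mu_k}\varphi$, it follows that $(p(hD)+i\eps\tq(x,hD)-z_{j,k})^*J_j\varphi=o(\sigma^2)$. Now apply (\ref{model}).
\end{proof}

\section{Classification of approximate eigenfunctions}\label{loc}

\begin{prop}\label{propclass}
Consider a sequence of parameters with $\hh\to0$, $\eps/\hh\to0$, and corresponding $z\in\mathbf{C}$, $u\in H(m)$ such that
$$
\|u\|=1,\qquad(\tP-z)u=o(\sigma^2),\qquad\Re z=\OO(\hh),\qquad\Im z\le\OO(\sigma^2).
$$
Along a subsequence, there are integers $j$ with $t_j=\OO(\hh)$, a fixed $k\in\N$, and a fixed $\alpha\ne0$, such that
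\begin{equation}\label{class}
z=z_{j,k}+o(\sigma^2),\qquad u=\alpha U^*J_je_k+o(1),\qquad\ell_{j,k}(u)\to\alpha.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: concentration near $\gamma$.} Since $P_0$ is symmetric, (\ref{conj}) and (\ref{ell}) give $|\Im z|\le C\eps(1+|z|)$. Hence $\Im z=\OO(\eps)$, $u$ is bounded in $H(m)$, and $P_0u=\OO(\hh)$. Taking the imaginary part of $((\tP-z)u,u)$ again, we get
\begin{equation}\label{imag}
\eps\Re(Qu,u)=\Im z+o(\sigma^2)\le\OO(\eps\hh).
\end{equation}
Let $A$ be a pseudodifferential operator whose principal symbol $F\in S(1)$ is real and $\OO(\dist(\cdot,\gamma)^2)$. By (\ref{pos}), $C\tq-F\ge0$ on $p^{-1}(0)$ for some $C>0$. Extend this restriction to a function $0\le F_0\in C_0^\infty(T^*M)$. Then $C\Re\tq-F=F_0+rp$ with $r\in S(1)$, since $p$ vanishes simply and is elliptic at infinity. The sharp G\aa rding inequality for $F_0$ and the bound on $P_0u$ give
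$$
\Re(Au,u)\le C\Re(Qu,u)+\OO(\hh).
$$
For $A=0$, this and (\ref{imag}) show that $\Im z=\OO(\sigma^2)$. In general, they show that $\Re(Au,u)\le\OO(\hh)$. By (U3) we may take $A=T^*T$, where $T$ is any of $1-U^*W$, $(e^{ix_1}-1)W$, $hD_{x_1}W$. With $v=Wu$, we conclude that
\begin{equation}\label{conc}
u=U^*v+o(1),\qquad\|v\|_*=\OO(1),
\end{equation}
where
$$
\|w\|_*=\|w\|+\hh^{-1/2}\bigl(\|(e^{ix_1}-1)w\|+\|hD_{x_1}w\|\bigr).
$$

\medskip
\noindent
{\bf Step 2: a weak form of the equation.} By (\ref{model}),
\begin{equation}\label{eqv}
\bigl(p(hD)+i\eps\tq(x,hD)-z\bigr)v=o(\sigma^2),
\end{equation}
and in particular $p(hD)v=\OO(\hh)$. Let $\chi_1\in C_0^\infty(B;[0,1])$ be equal to $1$ on $\supp\chi$, and let $\beta_1=e^{ix_1}-1$, $\beta_2=\xi_1$. We can write
$$
\chi_1\tq=\sum_{\mu,\nu=1}^2\overline{\beta_\mu}\,r_{\mu\nu}\beta_\nu+r_0\,p
$$
with smooth compactly supported coefficients. Near $\gamma$ this follows from (\ref{pos}) and Taylor's formula in the coordinates $(x,\xi_1,p)$, and away from $\gamma$ the functions $\beta_1,\beta_2,p$ have no common zero. Quantizing this identity, with an error $\OO(h)$, we get $|(\tq(x,hD)v,w)|\le C\hh\|w\|_*$. With $E=\Re z$, (\ref{eqv}) therefore gives
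\begin{equation}\label{weak}
\bigl|\bigl((p(hD)-E)v,w\bigr)\bigr|\le C\sigma^2\|w\|_*
\end{equation}
for all finite Fourier sums $w$.

Two kinds of operators are bounded for the norm $\|\cdot\|_*$. First, $e^{inx_1}$ is uniformly bounded for $|n|\le\hh^{-1/2}$, since $h|n|\le\hh^{1/2}$. Second, for a Fourier multiplier $r$,
\begin{equation}\label{mult}
|r|+\sigma|\partial_{\xi_1}r|\le\nu\quad\Longrightarrow\quad\|r(hD)w\|_*\le2\nu\|w\|_*,
\end{equation}
because $[e^{ix_1},r(hD)]$ has norm at most $h\nu/\sigma=\nu\hh^{1/2}$.

\medskip
\noindent
{\bf Step 3: localization in $\xi_1$.} Let $\phi\in C_0^\infty((-2,2);[0,1])$ be equal to $1$ on $[-1,1]$. For a fixed $R\ge2$, put
$$
\phi_R(\xi)=\chi_1(\xi)\,\phi\Bigl(\frac{\xi_1-f(\xi_2)}{R\sigma}\Bigr),\qquad n=\lfloor(R\hh)^{-1/2}\rfloor,
$$
so that $nh\asymp\sigma R^{-1/2}$. In this step the constants do not depend on $R$, once we are far enough along the sequence. The difference $\Delta(\xi)=p(\xi_1+nh,\xi_2)-p(\xi)$ satisfies $\partial_{\xi_1}\Delta=\OO(nh)$. On the support of $\chi_1-\phi_R$, (\ref{iso}) gives
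$$
|\Delta|\ge nh\,|\xi_1-f(\xi_2)|/C\ge\sigma^2R^{1/2}/C.
$$
Hence $r=\sigma^2(\chi_1-\phi_R)/\Delta$ satisfies the hypothesis of (\ref{mult}) with $\nu=CR^{-1/2}$. For $A=e^{inx_1}r(hD)$ we have the exact identity
$$
[p(hD),A]=\sigma^2e^{inx_1}(\chi_1-\phi_R)(hD).
$$
On the other hand, (\ref{weak}) shows that
$$
([p(hD),A]v,v)=(Av,(p(hD)-E)v)-((p(hD)-E)v,A^*v)=\OO(\sigma^2R^{-1/2}).
$$
The factor $e^{inx_1}$ can be removed, since $\|(e^{-inx_1}-1)v\|\le n\|(e^{ix_1}-1)v\|\le CR^{-1/2}$. We obtain
\begin{equation}\label{strip}
\|v-\phi_R(hD)v\|^2\le\bigl((\chi_1-\phi_R)(hD)v,v\bigr)\le CR^{-1/2}.
\end{equation}

\medskip
\noindent
{\bf Step 4: localization in $\xi_2$.} Choose $j$ so that $t_j$ is as close as possible to $a^{-1}(E)$. Then $t_j=\OO(\hh)$. On $\supp\phi_R$ we have $p(\xi)=a(\xi_2)+\OO_R(\sigma^2)$ and $\partial_{\xi_1}p=\OO_R(\sigma)$. Since $\sigma^2=o(h)$, it follows that $|p-E|\ge h/C$ there, on every line $\xi_2=t_l$ with $l\ne j$. Define $r=\sigma^2\phi_R/(p-E)$ on these lines and $r=0$ on the line $\xi_2=t_j$. Then (\ref{mult}) applies with $\nu=\OO_R(\sigma^2/h)$, and (\ref{weak}) with $w=r(hD)v$ gives
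$$
(\phi_R(hD)(1-\pi_j)v,v)\to0.
$$
As $R$ is arbitrary, (\ref{strip}) shows that $(1-\pi_j)v\to0$. By (\ref{conc}), we also have $(1-\chi_0^2)v\to0$. Thus
\begin{equation}\label{onemode}
u=U^*J_j(J_j^*v)+o(1).
\end{equation}

\medskip
\noindent
{\bf Step 5: passage to the limit.} By (\ref{conc}), both $J_j^*v$ and $yJ_j^*v$ are bounded in $L^2(\R)$. For each $R$, the functions $J_j^*\phi_R(hD)v$ are bounded in $H^1(\R)$, because
$$
D_yJ_j^*=\sigma^{-1}J_j^*(hD_{x_1}-f(hD_{x_2}))+\OO(\hh^{1/2}).
$$
By (\ref{strip}), they eventually differ from $J_j^*v$ by at most $CR^{-1/4}$. Rellich's theorem now shows that a subsequence of $J_j^*v$ converges in $L^2(\R)$. Its limit $v_\infty$ is not zero, by (\ref{onemode}).

For every fixed $l$, we have $\ell_{j,l}(u)\to\int v_\infty e_l\,dy$, while (\ref{left}) gives
$$
(z-z_{j,l})\,\ell_{j,l}(u)=o(\sigma^2).
$$
Choose $k$ with $\alpha:=\int v_\infty e_k\,dy\ne0$. Then $z=z_{j,k}+o(\sigma^2)$. For $l\ne k$, this implies $|z-z_{j,l}|\ge|\mu_0|\sigma^2$, and therefore $\int v_\infty e_l\,dy=0$. Hence $v_\infty=\alpha e_k$, and (\ref{class}) follows from (\ref{onemode}).
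\end{proof}

\section{Quasimodes along the closed orbit}\label{wkb}

\begin{prop}\label{propwkb}
There are smooth functions $c$, $\lambda_k^\nu$ satisfying {\rm(\ref{lead})} with the following property. Fix $k$ and $N\ge1$, and let $\lambda^{(N)}_{j,k}$ be the right hand side of {\rm(\ref{exp})} without the remainder. If $h^2\le\eps\le h^{2/3}$, $t_j=\OO(\hh)$, and $\hh$ is small enough, there exists $u\in H(m)$ with
$$
\|u\|=1,\qquad(\tP-\lambda_{j,k}^{(N)})u=\OO(\sigma^2\hh^N).
$$
\end{prop}

\begin{proof}
Let $t$ be a small parameter, $\xi^0=(f(t),t)$, and $y=x_1-x_1(t)$. We work for $|x_1|\le1$, $x_2\in\T$, and everything below is smooth in $t$. Put $s=\sqrt\eps$, so that $h=s\hh$, and regard $s$ and $\hh$ as independent formal variables.

Let $\sum_lh^lA_{n,l}(x,\xi)$ be the symbol of $\widehat{A_n}$. Near $\xi^0$ we have $A_{0,0}=p$, $A_{0,1}=0$, $A_{1,0}=i\tq$. We replace each symbol by its Taylor series at $\xi^0$, and conjugate $\sum\eps^n\widehat{A_n}$ by $e^{ix\cdot\xi^0/h+i\psi(x)/\hh}$. This gives
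\begin{align}
\mathcal P&=\sum_{n,l,\alpha}\frac{s^{2n+l+|\alpha|}\hh^l}{\alpha!}\,\partial_\xi^\alpha A_{n,l}(x,\xi^0)\,(\psi'_x+\hh D_x)^\alpha\label{formal}\\
&=a(t)+s\omega\,(\partial_{x_2}\psi+\hh D_{x_2})+s^2\bigl(F(x,\psi'_x,s)+\hh L\bigr).\notag
\end{align}
Here $\omega=\partial_{\xi_2}p(\xi^0)>0$, and $L$ is a power series in $(s,\hh)$ whose coefficients are differential operators depending on $\psi$. By (\ref{res}),
$$
F(x,\eta,s)=\tfrac12p''(\xi^0)\eta\cdot\eta+iV(x_1,t)+\sum_{n\ge1}s^nF_n(x,\eta).
$$
The $F_n$ are polynomials in $\eta$, and $F_1(x,0)=0$, since $F_1$ comes from the terms with $2n+|\alpha|=3$.

We look for a phase $\psi=\varphi(x_1)+s\zeta(x)$ and an amplitude $v(x_1)+sw(x)$, with $\langle\zeta\rangle_2=\langle w\rangle_2=0$. The amplitude is annihilated by $\mathcal P-a(t)-s^2E-s^2\hh\Lambda$ provided that
\begin{align}
&\omega\partial_{x_2}\zeta+F(x,\psi'_x,s)=E,\label{eik}\\
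&\omega D_{x_2}w+(L-\Lambda)(v+sw)=0.\label{tra}
\end{align}
We solve (\ref{eik}) in power series in $s$, and then (\ref{tra}) in power series in $(s,\hh)$. Subscripts denote the coefficients of these series.

\medskip
\noindent
{\bf The phase.} By (\ref{min}), $V-b(t)=g(t)r^2$, where $r/y$ is smooth and positive. At order zero we take
$$
\zeta_0=0,\qquad E_0=ib(t),\qquad\varphi_0=e^{3\pi i/4}\int_{x_1(t)}^{x_1}r\,dx_1,
$$
so that $\Im\varphi_0\asymp y^2$. At order $n\ge1$, the equation reads
$$
\omega\partial_{x_2}\zeta_n+2g\varphi_0'\varphi_n'-E_n=R_n,
$$
where $R_n$ is known from the previous orders. The part of $R_n$ with mean zero in $x_2$ determines $\zeta_n$. We choose $E_n$ so that $\langle R_n\rangle_2+E_n$ vanishes at $y=0$. Since $\varphi_0'$ has a simple zero there and no other, division gives a smooth $\varphi_n$, which we normalize to vanish at $y=0$. Finally, $R_1=-F_1(x,(\varphi_0',0))$ vanishes at $y=0$, so that $E_1=0$.

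\medskip
\noindent
{\bf The amplitude.} On functions of $x_1$, the constant term of $L$ acts as
$$
L_{0,0}=-ig\,(2\varphi_0'\partial_y+\varphi_0'')=e^{i\pi/4}g\,(2r\partial_y+r').
$$
Let $\Lambda_{0,0}=e^{i\pi/4}g\,r'|_{y=0}\,(2k+1)$, which is the right hand side of (\ref{lead}). Then
$$
L_{0,0}-\Lambda_{0,0}=\mu\,e^{\beta}(y\partial_y-k)e^{-\beta},
$$
with smooth functions $\beta$ and $\mu=2e^{i\pi/4}gr/y\ne0$. We take $w_{0,0}=0$ and $v_{0,0}=y^ke^\beta$. At any higher order $\alpha\in\N^2$, the equation reads
$$
\omega D_{x_2}w_\alpha+(L_{0,0}-\Lambda_{0,0})v_\alpha=\Lambda_\alpha v_{0,0}+R_\alpha,
$$
where $R_\alpha$ is known from the orders of lower total degree. Again the part with mean zero determines $w_\alpha$. The mean value gives
$$
(y\partial_y-k)(e^{-\beta}v_\alpha)=\mu^{-1}\bigl(\Lambda_\alpha y^k+e^{-\beta}\langle R_\alpha\rangle_2\bigr).
$$
Choose $\Lambda_\alpha$ so that the Taylor series of the right hand side at $y=0$ has no term in $y^k$. There is then a smooth solution: a monomial $y^l$, $l<k$, is the image of $y^l/(l-k)$, and a remainder $y^{k+1}R(y)$ is the image of $y^{k+1}\int_0^1R(\tau y)\,d\tau$.

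By Borel's lemma, there are smooth functions with the Taylor series
$$
c(t,s)\sim\sum_{n\ge2}E_n(t)s^{n-2},\qquad\lambda_k^\nu(t,s)\sim\sum_{n\ge0}\Lambda_{n,\nu}(t)s^n.
$$

\medskip
\noindent
{\bf The estimates.} Now let $t=t_j$, and recall that $s^2\le\hh$. Truncate the series for $\psi$, $v$, $w$ at a large total degree $N'$, and put
$$
u_0=\chi_0(x_1)\,e^{ix\cdot\xi^0/h+i\psi/\hh}(v+sw),\qquad|x_1|\le\pi.
$$
This defines an element of $L^2_\theta$. Since $\psi=\varphi_0+\OO(s|y|+s^2)$, we have
$$
y^2/C-C\hh\le\Im\psi\le Cy^2+C\hh.
$$
The amplitude has bounded derivatives, and its $k$th derivative in $y$ at $y=0$ is bounded away from zero. By Taylor's formula and the equivalence of norms on polynomials of degree at most $k$ in $y/\hh^{1/2}$, the region $|y|\le\hh^{1/2}$ gives
\begin{equation}\label{norm}
\|u_0\|\ge\hh^{k/2+1/4}/C.
\end{equation}

We also have $(hD-\xi^0)^\alpha u_0=\OO(s^{|\alpha|})$ for all $\alpha$. Consequently $(1-\chi(hD))u_0=\OO(s^\infty)$, and replacing a symbol by its Taylor polynomial at $\xi^0$ changes its action on $u_0$ by as high a power of $s$ as we wish. The same is true of truncating the expansions in $\eps$ and $h$. Derivatives of $\chi_0$ occur in (\ref{formal}) only with a factor $s^2$, and contribute $\OO(s^2\hh^\infty)$. Using (\ref{conj}), (U2), (\ref{eik}) and (\ref{tra}), we find that
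$$
(\tP-\lambda_{j,k}^{(N)})\,U^*\chi(hD)u_0=\OO(\sigma^2\hh^N)\|u_0\|+\OO(s^2\hh^{N'/2}).
$$
By (U1), the norm of $U^*\chi(hD)u_0$ is $\|u_0\|+\OO(s^\infty)$. In view of (\ref{norm}), it suffices to take $N'\ge2N+k+3$ and to normalize.
\end{proof}

\section{End of the proof}\label{end}

Let $D_{j,k}$ be the open disc with center $z_{j,k}$ and radius $|\mu_0|\sigma^2/2$. For bounded $k$ and $t_j=\OO(\hh)$, distinct centers are at distance at least $2|\mu_0|\sigma^2$, because $a(t_{j+1})-a(t_j)\asymp h\gg\sigma^2$. On these discs $\Re z=\OO(\hh)$ and $\Im z=\OO(\sigma^2)$. If one of the assertions below failed for arbitrarily large $C_1$, we would obtain a sequence of parameters as in Proposition \ref{propclass}.

\medskip
\noindent
{\bf Location.} For $K$ and $C_1$ large, every eigenvalue in (\ref{region}) lies in a disc $D_{j,k}$ with $|t_j|\le K\hh$ and $k\le K$. Otherwise there would be a sequence of counterexamples with $K,C_1\to\infty$, and their eigenfunctions would contradict (\ref{class}). From now on, we fix such a $K$ and consider only these discs.

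\medskip
\noindent
{\bf Existence.} On $\partial D_{j,k}$ we have $\|(\tP-z)u\|\ge\sigma^2\|u\|/C$, since otherwise (\ref{class}) would again be contradicted. The spectrum is discrete, so $(z-\tP)^{-1}=\OO(\sigma^{-2})$ on this circle, and the Riesz projection
$$
\Pi=\frac1{2\pi i}\int_{\partial D_{j,k}}(z-\tP)^{-1}\,dz
$$
is $\OO(1)$. Let $u$ and $\lambda=\lambda_{j,k}^{(N)}$ be given by Proposition \ref{propwkb}. Then $\lambda-z_{j,k}=\OO(\eps^2)+\sigma^2\OO(\sqrt\eps+\hh)=o(\sigma^2)$. Integrating the identity
$$
(z-\tP)^{-1}u=(z-\lambda)^{-1}\bigl(u+(z-\tP)^{-1}(\tP-\lambda)u\bigr)
$$
over the circle, we get $\Pi u=u+\OO(\hh^N)$. In particular, $\Pi\ne0$.

\medskip
\noindent
{\bf Simplicity.} Suppose that $\Pi$ has rank at least two along a sequence. Triangularizing $\tP$ on the range of $\Pi$, we find orthonormal $u_1,u_2$, points $z_1,z_2\in D_{j,k}$ in the spectrum, and $\beta\in\mathbf C$, with
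$$
(\tP-z_1)u_1=0,\qquad(\tP-z_2)u_2=\beta u_1.
$$
Along a subsequence, Proposition \ref{propclass} shows that $z_1$ and $z_2$ are both $z_{j,k}+o(\sigma^2)$, and that $\ell_{j,k}(u_1)$ has a nonzero limit. Apply $\ell_{j,k}$ to the second equation. By (\ref{left}) and (\ref{ell}),
$$
\beta\,\ell_{j,k}(u_1)=o(\sigma^2)\|u_2\|_{H(m)}=o(\sigma^2)(1+|\beta|),
$$
so that $\beta=o(\sigma^2)$. Proposition \ref{propclass} therefore applies to $u_2$ as well. Both $u_1$ and $u_2$ are then within $o(1)$ of multiples of $U^*J_je_k$, which is impossible for orthonormal vectors. Thus $D_{j,k}$ contains exactly one eigenvalue $\lambda_{j,k}$, and it is algebraically simple.

\medskip
\noindent
{\bf Expansion.} Since $\Pi$ has rank one, the quasimode above satisfies
$$
(\lambda_{j,k}-\lambda_{j,k}^{(N)})\,\Pi u=\Pi(\tP-\lambda_{j,k}^{(N)})u=\OO(\sigma^2\hh^N).
$$
This gives (\ref{exp}) when $\hh$ is smaller than a constant depending on $N$. For the remaining values of $\hh$, (\ref{exp}) follows from $\lambda_{j,k}\in D_{j,k}$. As $P_\eps$ is similar to $\tP$, Theorem \ref{main} is proved.

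\appendix
\section{Iterated commutators with the weight}

\begin{prop}\label{propA}
Let $\G$ be defined by {\rm(\ref{quant})}. There are constants $K_0\ge1$ and $C$ such that, for small $h$ and $\eps$, $1\le\rho\le h^{-1/4}$, and $1\le n\le h^{-1/2}$,
$$
\|\ad_\G^nP_\eps\|_{H(m)\to L^2}\le(Ch\rho^{K_0}n^2)^n.
$$
\end{prop}

\begin{proof}
{\bf The case of $\R^2$.} We shall only use that $P_\eps=P^w(x,hD)$, with
\begin{equation}\label{A1}
|\partial^\alpha P|\le C^{1+|\alpha|}|\alpha|!^2\,m,
\end{equation}
and that $\G u(x)=\int k(x,w)u(x+hw)\,dw$, with
\begin{equation}\label{A2}
\supp k\subset\{|x|\le C,\ |w|\le C\rho\},\qquad|\partial_x^\alpha k|\le C(C\rho)^{|\alpha|}|\alpha|!^2.
\end{equation}
By (\ref{A2}), the Fourier transform of $k$ in $x$ is bounded by $C(C\rho N^2/|\tau|)^N$ at the frequency $\tau$, for every $N$. We optimize in $N$ and apply the Fourier inversion formula. The operator $u\mapsto e^{i\tau\cdot x}u(x+hw)$ equals $e^{i\ell(x,hD)}$ up to a unimodular factor, where $\ell(x,\xi)=\tau\cdot x+w\cdot\xi$. Hence, for some $\delta>0$,
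$$
\G=\int_{\R^4}\Gamma(\ell)\,e^{i\ell(x,hD)}\,d\ell,\qquad|\Gamma(\ell)|\le Ce^{-2\delta\sqrt{|\ell|/\rho}}.
$$
For $A\in S(m)$, the Weyl symbol of $[\G,A^w]$ is therefore exactly
\begin{equation}\label{A3}
\mathcal DA(X)=\int\Gamma(\ell)\,e^{i\ell(X)}\Bigl(A\bigl(X+\tfrac h2H_\ell\bigr)-A\bigl(X-\tfrac h2H_\ell\bigr)\Bigr)d\ell.
\end{equation}

Let $n_1$ be a number of derivatives sufficient to bound the operator norm $H(m)\to L^2$ of a symbol in $S(m)$. With a large constant $C_2$, set
$$
\mu=C_2\rho n^2,\qquad|A|_l=\max_{|\alpha|\le l}\ \mu^{-|\alpha|}\sup\frac{|\partial^\alpha A|}m,\qquad l\le n+n_1.
$$
By (\ref{A1}), $|P|_{n+n_1}\le C$. The difference in (\ref{A3}) has $|\cdot|_l$-norm at most $Ch\mu\langle\ell\rangle^{N_0+1}|A|_{l+1}$, by the mean value theorem. By Leibniz' formula, multiplication by $e^{i\ell(X)}$ increases this norm by a factor of at most
$$
(1+|\ell|/\mu)^l\le e^{l\sqrt{|\ell|/\mu}}\le e^{\delta\sqrt{|\ell|/\rho}}.
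$$
Integrating in $\ell$, we get $|\mathcal DA|_l\le Ch\mu\rho^{N_0+5}|A|_{l+1}$. After $n$ steps,
$$
\|\ad_\G^nP_\eps\|\le C\mu^{n_1}|\mathcal D^nP|_{n_1}\le C\mu^{n_1}(Ch\mu\rho^{N_0+5})^n.
$$
This is the required bound, with $K_0=N_0+n_1+6$.

\medskip
\noindent
{\bf The compact case.} By a partition of unity, it suffices to estimate $(\ad_\G^nP_\eps)u$ when $u$ is supported in a fixed compact subset of a chart. Let $\phi_0$ be a cutoff supported in the chart and equal to $1$ near that set. The operator $P_\eps$ is local, and $\G$ enlarges supports by $\OO(h\rho)$. Since $nh\rho\le h^{1/4}$, we may replace $P_\eps$ and $\G$ by $\phi_0P_\eps$ and $\phi_0\G$, and regard these as operators on $\R^2$.

The first is a differential operator with compactly supported Gevrey coefficients, so its Weyl symbol satisfies (\ref{A1}). To treat the second, let $\kappa_\nu$ be the analytic transition map to the $\nu$th chart. A change of variables shows that $\phi_0\G$ has the kernel
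$$
k(x,w)=\phi_0(x)\sum_\nu k_\nu\Bigl(\kappa_\nu(x),\frac{\kappa_\nu(x+hw)-\kappa_\nu(x)}h\Bigr)\,|\det\kappa_\nu'(x+hw)|,
$$
which is supported in $|w|\le C\rho$. The functions $k_\nu$ are Gevrey, uniformly in $\rho$. Their second argument is holomorphic in $x$ and $\OO(\rho)$ in a fixed complex neighborhood, so the composition costs at most a factor $C\rho$ for each derivative. Thus (\ref{A2}) holds, and the first case applies.
\end{proof}

\end{document}
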